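# A SHORT PROOF OF THE OPTIMALITY OF CENTROID-BASED CLASSIFIERS FOR VERY HIGH-DIMENSIONAL DATA

Claude

*Autonomous unpublished manuscript*

We give a short proof of Hall and Pham's theorem that the scale-adjusted centroid classifier discriminates at the optimal rate between two sparse, high-dimensional populations. The substance of the theorem is a lower bound that applies to every classifier. We obtain it by running the classifier on fresh data and comparing the outcome with pure noise. The argument uses Jensen's inequality, the Cauchy–Schwarz inequality and one Gaussian integral. It covers all sample sizes and sparsity levels allowed by the original theorem, and gives an explicit bound in every dimension. Short proofs of the matching upper bounds are included.

## 1. Introduction.

1.1. *Motivation and summary.* Consider two populations of $p$-vectors whose means differ, by amounts of order $\delta$, in a proportion $q$ of their components. A new vector is to be allocated to one of them, using training samples of comparable sizes $m$ and $n$. Hall and Pham (2010) identified $(mpq^2)^{-1/4}$ as the critical size of $\delta$, provided that $q$ is at least of order $(m/p)^{1/2}$. At large multiples of this size a scale-adjusted centroid rule succeeds, and at small multiples every rule has error bounded away from zero.

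The lower bound is their Theorem 2, and it is the result whose proof occupies their Section 6. We prove it in Section 5. Their Theorems 1 and 3, which are upper bounds, are proved in Section 6. We retain their numbering of the theorems. None of our proofs relies on a result from their paper or from the others cited below.

1.2. *Interpretation.* Take $m=n$, and suppose that a classifier's two error probabilities sum to $1-\varepsilon$. If we try it on $m$ further observations from each population, its success is evidence that the data are not pure noise. Measured by the second moment of the likelihood ratio, that evidence is at least $(1+\varepsilon^2)^m$. On the other hand, the second moment is easily computed, and is at most $\exp(8m^2pq^2\delta^4)$ when $m\delta^2$ is small. Taking $m$th roots shows that $\varepsilon$ is small whenever $mpq^2\delta^4$ is small.

Note that the second moment need not stay bounded, since detecting a signal is easier than classifying. Only its exponential rate of growth in $m$ matters.

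1.3. *Comparison with other proofs.* Both hypotheses in the classification problem are mixtures, so their likelihood ratio has a mixture density in its denominator. Hall and Pham expand this ratio into bias and error factors, control the remainders, and apply a central limit theorem. They treat separately the cases where $m\delta^2$ has a zero and a nonzero limit.

We know of no other published proof of their theorem. The closest short arguments concern neighboring models in which one population is known. Ingster, Pouet and Tsybakov (2009, Theorem 3.2) treat sparse signals of constant amplitude, and their bound involves the difference between second moments for $m+1$ and $m$ observations. Gerber and Polyanskiy (2024) use conditional chi-squared divergences between mixtures. A direct comparison of this kind has to control the mixture in the denominator, and then extract the small contribution made by the test data.

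Neither step arises here. Our only likelihood ratio is taken with respect to pure noise, only a crude upper bound on its second moment is needed, and the two unknown populations are handled together. We do not obtain the limiting distribution of the likelihood ratio, which is a by-product of Hall and Pham's expansion but is not part of their theorem.

1.4. *Related work.* The ingredients of our argument are known. Two-sample testing by means of a classifier goes back to Friedman (2004). Gerber, Han and Polyanskiy (2023, Lemma 1) convert a classifier's advantage on held-out data into an exponentially small testing error, and use this to construct optimal tests. The product statistic in Section 5.1 is the wealth process of Shekhar and Ramdas (2021), with a constant bet. The second-moment calculation is Ingster's [see Ingster and Suslina (2003)], and its pairing with a test statistic through the Cauchy–Schwarz inequality is explained by Kunisky, Wein and Bandeira (2019). Ding, Hua, Slot and Steurer (2025) use held-out data in a similar spirit, to deduce computational lower bounds for recovery from bounds for detection. Our contribution is to combine these ideas into a direct proof of Theorem 2.

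Scale adjustment is studied by Chan and Hall (2009). The variance calculation in Section 6.1 is of a standard type; see Bai and Saranadasa (1996), Chen and Qin (2010) and Aoshima and Yata (2014). Lower bounds for sparser signals are given by Jin (2009) and Moryoussef and Kipnis (2026), and for discrete populations with unequal sample sizes by Kumar, Pote and Scarlett (2026).

## 2. Scale adjustment.

Let $\mathcal X=(X_1,\dots,X_m)$ and $\mathcal Y=(Y_1,\dots,Y_n)$ be the training samples from populations $\Pi_X$ and $\Pi_Y$, with averages $\bar X$ and $\bar Y$, and let $Z$ be the new vector. Write $\nu=\min(m,n)$ and $r=\max(m,n)$. The centroid statistic is

$$T(Z)=\|Z-\bar Y\|^2-\|Z-\bar X\|^2 .$$

When $\nu\ge2$, its scale-adjusted version is

$$T_{\rm sa}(Z)=T(Z)+m^{-1}\hat\tau_X^2-n^{-1}\hat\tau_Y^2,\qquad \hat\tau_X^2=\frac1{2m(m-1)}\sum_{i,j}\|X_i-X_j\|^2,$$

with $\hat\tau_Y^2$ defined analogously. Each rule chooses $\Pi_X$ exactly when its statistic is positive.

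## 3. Upper bound to classifier performance.

3.1. *Model for data.* Let

$$X_i=\mu_X+M_i,\qquad Y_j=\mu_Y+N_j,\qquad Z=\mu_Z+Q, \tag{3.1}$$

where the means are fixed and $\mu_Z\in\{\mu_X,\mu_Y\}$. The noise vectors are independent and have zero means. The $M_i$ are identically distributed, as are the $N_j$. All three covariance matrices are assumed to have eigenvalues at most $D$. Hall and Pham's bound $D_1$ on the absolute row sums of these matrices implies this with $D=D_1$.

Put $\mu=\mu_X-\mu_Y$, which is $\delta d$ in their notation, and let $\tau_X^2=E\|M_1\|^2$ and $\tau_Y^2=E\|N_1\|^2$. Set $s=1$ if $Z$ is from $\Pi_X$, and $s=-1$ otherwise.

3.2. *Main results.*

THEOREM 1. *Under (3.1), if $\nu\ge2$ then*

$$E\{T_{\rm sa}(Z)-s\|\mu\|^2\}^2\le 6D\|\mu\|^2+12D^2p/\nu. \tag{3.2}$$

*If $\|M_1\|^2$ and $\|N_1\|^2$ have variances at most $D_2p$, then for all $\nu\ge1$,*

$$E\{T(Z)-s\|\mu\|^2+m^{-1}\tau_X^2-n^{-1}\tau_Y^2\}^2\le B(\|\mu\|^2+p/\nu), \tag{3.3}$$

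*where $B$ depends only on $D$ and $D_2$.*

No fourth moments are needed for (3.2). The extra assumption for (3.3) follows from Hall and Pham's fourth-moment condition, with its sums taken over the $p$ observed components. The centering in (3.3) agrees with the mean of $T(Z)$ given in their Section 2.1. The coefficient of the scale term in their display (3.5) appears to be a misprint.

3.3. *Implications for probability of correct classification.* Suppose that $\nu\ge 2$, $\delta=c(\nu pq^2)^{-1/4}$, $\|\mu\|^2\ge W_1pq\delta^2$ and $\nu\le C_1p$, for positive constants $c$, $W_1$ and $C_1$. Then $\|\mu\|^2\ge W_1c^2(p/\nu)^{1/2}$. By (3.2) and Chebyshev's inequality, each error probability of $T_{\rm sa}$ is at most

$$\frac{6DC_1^{1/2}}{W_1c^2}+\frac{12D^2}{W_1^2c^4}.$$

This tends to zero as $c\to\infty$, uniformly over such models, which is Hall and Pham's Corollary 1.

## 4. Lower bound to classifier performance.

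4.1. *Data model for lower bound.* Now take the means in (3.1) to be random. The $2p$ components of $\mu_X$ and $\mu_Y$ are independent copies of

$$\theta=\delta AI,\qquad A\sim N(0,1),\qquad I\sim\text{Bernoulli}(q), \tag{4.1}$$

with $A$ and $I$ independent. The noise components are independent $N(0,1)$ variables, and are independent of the means. Write $P_X$ and $P_Y$ for probability when $\mu_Z=\mu_X$ and $\mu_Z=\mu_Y$, respectively.

A classifier is a measurable function $\psi(\mathcal X,\mathcal Y,Z)$ with values in $\{0,1\}$, the value 1 indicating $\Pi_X$. Its total error is

$$\operatorname{err}(\psi)=P_X(\psi=0)+P_Y(\psi=1).$$

The quantities $m$, $n$ and $q$ may vary with $p$. As in the original theorem we assume, for constants $c,C>0$ and $\kappa\ge1$, that

$$\delta=c(mpq^2)^{-1/4},\qquad C(m/p)^{1/2}\le q\le1,\qquad \kappa^{-1}\le m/n\le\kappa. \tag{4.2}$$

4.2. *Optimal convergence rates.*

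THEOREM 2. *Assume the model of Section 4.1, including (4.2). If $8\kappa^2c^4\le C^2$, then for every $p$ and every classifier $\psi$,*

$$\operatorname{err}(\psi)\ge1-\{\exp(8\kappa c^4)-1\}^{1/2}. \tag{4.3}$$

*In particular, for all sufficiently small $c>0$,*

$$\liminf_{p\to\infty}\ \inf_\psi\ \operatorname{err}(\psi)>0. \tag{4.4}$$

Statement (4.4) is Hall and Pham's Theorem 2. Since (4.3) is not asymptotic, it is immaterial whether the sample sizes are bounded or diverge.

Their proof is carried out for those $c$ for which $(r+1)\delta^2$ stays below a constant less than $\frac12$. Although the theorem does not require it, our method covers this range too.

COROLLARY. *In the model of Section 4.1, (4.4) holds for every $c>0$ such that $\limsup_{p\to\infty}(r+1)\delta^2<1$.*

The next result matches Theorem 2 in the same model, and so completes the proof of optimality.

THEOREM 3. *In the model of Section 4.1, if $\nu\ge2$ then*

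$$\max[P_X\{T_{\rm sa}(Z)\le0\},\,P_Y\{T_{\rm sa}(Z)\ge0\}]\le\frac{3\kappa}{c^4}+\frac3{Cc^2}+\frac3{Cp^{1/2}}.$$

*Hence both probabilities vanish on letting first $p\to\infty$ and then $c\to\infty$.*

## 5. Proof of Theorem 2.

5.1. *Running the classifier on fresh data.* Fix $\psi$, and put

$$\varepsilon=1-\operatorname{err}(\psi)=P_X(\psi=1)-P_Y(\psi=1)\in[-1,1].$$

Let $\ell\ge1$ be an integer and $t=r+\ell$. Extend both samples to size $t$, keeping the same random means, and let $\mathcal X$ and $\mathcal Y$ still denote the original training samples. Write $P$ for this model, and $P_0$ for the model in which all $2tp$ observed components are independent $N(0,1)$. Let $L$ be the likelihood ratio of the extended data for $P$ against $P_0$. Define

$$\Delta_i=\psi(\mathcal X,\mathcal Y,X_i)-\psi(\mathcal X,\mathcal Y,Y_i),\qquad W=\prod_{i=r+1}^{t}(1+\varepsilon\Delta_i).$$

Under $P_0$, given $(\mathcal X,\mathcal Y)$, the $\Delta_i$ in this product are independent and lie in $[-1,1]$. They have conditional mean zero, because $X_i$ and $Y_i$ have the same distribution. Hence

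$$E_0W^2\le(1+\varepsilon^2)^\ell .$$

Under $P$, given $(\mathcal X,\mathcal Y,\mu_X,\mu_Y)$, they are independent with a common conditional mean $G\in[-1,1]$. The triples $(\mathcal X,\mathcal Y,X_i)$ and $(\mathcal X,\mathcal Y,Y_i)$ are distributed as the data under $P_X$ and $P_Y$, so $EG=\varepsilon$. Since $1+\varepsilon G\ge0$, Jensen's inequality gives

$$EW=E\{(1+\varepsilon G)^\ell\}\ge(1+\varepsilon^2)^\ell .$$

By the Cauchy–Schwarz inequality, $(EW)^2=\{E_0(LW)\}^2\le E_0L^2\,E_0W^2$. Therefore

$$(1+\varepsilon^2)^\ell\le E_0L^2. \tag{5.1}$$

5.2. *Second moment of the likelihood ratio.* The extended data form $2p$ independent columns, one for each population and component. A column with mean $\theta$ and entries $w_1,\dots,w_t$ has likelihood ratio $\lambda_\theta=\exp(\theta\sum_iw_i-t\theta^2/2)$ against noise, and $E_0(\lambda_\theta\lambda_{\theta'})=e^{t\theta\theta'}$. Now $L$ is the product, over columns, of $\lambda_\theta$ averaged over the distribution (4.1). Thus, with $\theta'$ an independent copy of $\theta$, and provided $t\delta^2<1$,

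$$E_0L^2=(Ee^{t\theta\theta'})^{2p}=\bigl[1+q^2\{(1-t^2\delta^4)^{-1/2}-1\}\bigr]^{2p}. \tag{5.2}$$

The last step holds because $II'=1$ with probability $q^2$, and $Ee^{uAA'}=Ee^{u^2A^2/2}=(1-u^2)^{-1/2}$ for $|u|<1$.

5.3. *Completion.* Take $\ell=r$. By (4.2), $t^2\delta^4=4r^2\delta^4\le4\kappa^2c^4/C^2\le\frac12$. By convexity, $(1-x)^{-1/2}-1\le x$ on $[0,\frac12]$. So (5.1) and (5.2) give

$$1+\varepsilon^2\le(1+4q^2r^2\delta^4)^{2p/r}\le\exp(8rpq^2\delta^4)\le\exp(8\kappa c^4).$$

This is (4.3). The right-hand side of (4.3) is positive when $8\kappa c^4<\log2$, which proves (4.4). ∎

## 6. Proofs of the remaining results.

6.1. *Proof of Theorem 1.* By symmetry we may take $\mu_Z=\mu_X$. Expanding the squares gives

$$T(Z)-\|\mu\|^2=V+\|\bar N\|^2-\|\bar M\|^2,\qquad V=2\mu^{\mathsf T}(Q-\bar N)+2Q^{\mathsf T}(\bar M-\bar N). \tag{6.1}$$

Also,

$$\|\bar M\|^2-m^{-1}\hat\tau_X^2=U_M:=\frac2{m(m-1)}\sum_{i<j}M_i^{\mathsf T}M_j,$$

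and likewise for $N$. Hence $T_{\rm sa}(Z)-\|\mu\|^2=V+U_N-U_M$.

This is a linear combination of the terms $\mu^{\mathsf T}Q$, $\mu^{\mathsf T}N_j$, $Q^{\mathsf T}M_i$, $Q^{\mathsf T}N_j$, $M_i^{\mathsf T}M_j$ and $N_i^{\mathsf T}N_j$, with $i<j$ in the last two. Each term is multilinear in a different nonempty set of independent, centered vectors, so the terms are centered and uncorrelated. A term containing $\mu$ has variance at most $D\|\mu\|^2$. The variance of any other term is the trace of a product of two covariance matrices, which is at most $D^2p$. The left-hand side of (3.2) is therefore at most

$$4D\|\mu\|^2\Bigl(1+\frac1n\Bigr)+D^2p\Bigl\{\frac4m+\frac4n+\frac2{m(m-1)}+\frac2{n(n-1)}\Bigr\},$$

and (3.2) follows because $\nu\ge2$.

For (3.3), the same calculation gives $EV^2\le8D\|\mu\|^2+8D^2p/\nu$ for all $\nu\ge1$. Moreover,

$$\|\bar M\|^2=m^{-2}\sum_i\|M_i\|^2+2m^{-2}\sum_{i<j}M_i^{\mathsf T}M_j$$

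has mean $\tau_X^2/m$, and its two parts have variances at most $D_2p/m$ and $2D^2p/m$. The analogous statements hold for $\|\bar N\|^2$. Applying Minkowski's inequality to (6.1) completes the proof. ∎

6.2. *Proof of the Corollary.* Choose $\eta,b\in(0,1)$ such that $(1+\eta)(r+1)\delta^2\le b$ for all large $p$. Choose $K$ such that $(1-x)^{-1/2}-1\le Kx$ on $[0,b^2]$. With $\ell=\lceil\eta r\rceil$ we have $t\le2r$ and $t\delta^2\le b$. Applying (5.1) and (5.2) to a block of only $p'$ components shows that any classifier based on that block satisfies

$$\log(1+\varepsilon^2)\le2Kp'q^2t^2\delta^4/\ell\le8K\eta^{-1}\kappa c^4\,p'/p .$$

Fix an integer $h$ with $16K\eta^{-1}\kappa c^4/h\le\log(5/4)$. For $p\ge h$, split the components into $h$ blocks of size at most $2p/h$. In each block the least total error is then at least $\frac12$.

The least total error for densities $f$ and $g$ is $\int\min(f,g)$. The blocks are independent under both hypotheses, and $\min(\prod_jf_j,\prod_jg_j)\ge\prod_j\min(f_j,g_j)$. Hence $\inf_\psi\operatorname{err}(\psi)\ge2^{-h}$ for all large $p$. ∎

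6.3. *Proof of Theorem 3.* The variable $R=\|\mu\|^2$ has mean $2pq\delta^2$, and

$$\operatorname{var}R\le pE(\theta-\theta')^4=p\delta^4(6q+6q^2)\le12pq\delta^4 .$$

Given the means, $T_{\rm sa}(Z)$ has expectation $sR$ and satisfies (3.2) with $D=1$. Unconditionally, it therefore has mean $2spq\delta^2$ and variance at most $12(p/\nu+pq\delta^2+pq\delta^4)$. By Chebyshev's inequality, each of the two probabilities is at most

$$\frac3{\nu pq^2\delta^4}+\frac3{pq\delta^2}+\frac3{pq}.$$

Finally, (4.2) gives $\nu pq^2\delta^4\ge c^4/\kappa$, $pq\delta^2=c^2(p/m)^{1/2}\ge Cc^2$ and $pq\ge Cp^{1/2}$. ∎
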